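\documentclass[11pt,letterpaper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=1.08in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{question}{Question}

\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\RR}{\mathbf R}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Failure of the volume criterion for ampleness]
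{Failure of the volume criterion for ampleness on Fano manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a projective toric variety, a big divisor class is ample exactly when
the volume agrees with the top self-intersection number near that class.
Lazarsfeld asked for which other varieties and divisors this holds.
We show that it fails on smooth Fano varieties of Picard number two, and
for the canonical class of smooth varieties of general type, in every
dimension at least $16$. Earlier Fano counterexamples are singular and
come from a jump of the nef cone in a family, which cannot happen for
Fano manifolds. Our examples are complete intersections in
a Grassmann bundle over projective space. One extremal contraction
collapses two projective spaces of consecutive dimensions, and their
contributions to the volume cancel.
\end{abstract}

\subjclass[2020]{Primary 14J45; Secondary 14C20, 14E30, 14M15.}
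\keywords{Volume of a divisor, ample cone, Fano manifold, small contraction.}

\maketitle

\section{Introduction}\label{sec:introduction}

The volume of a divisor measures how fast the spaces of sections of its
multiples grow. On the nef cone it is a polynomial, namely the top
self-intersection number. Beyond the nef cone base loci appear, and one
expects the volume to depart from this polynomial. When it always does,
the volume function determines the ample cone. Hering, K\"uronya, and
Payne \cite{HKP} proved that this is the case on projective toric
varieties. The statement is known as the \emph{volume criterion for
ampleness}. De Fernex and Hacon \cite[\S5]{dFH} record the following
question, and study it in connection with deformations of Fano varieties
and of adjoint divisors.

\begin{question}[Lazarsfeld]
Does the volume criterion for ampleness hold for other classes of
projective varieties, or for special kinds of divisors?
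\end{question}

We work over $\CC$. For a line bundle $L$ on a projective variety $X$ of
dimension $n$, put
\[
 \vol(L)=\limsup_{m\to\infty}\frac{h^0(X,mL)}{m^n/n!}.
\]
This extends to a continuous homogeneous function on the space
$N^1(X)_\RR$ of numerical divisor classes \cite[\S2.2]{Laz}. The
criterion, for a big class $\xi$, asserts that $\xi$ is ample if and only
if $\vol(\eta)=\eta^n$ for all $\eta$ in a neighbourhood of $\xi$.
We write line bundles additively and identify them with divisor classes.

Our main theorem answers the question negatively for smooth Fano
varieties.

\begin{maintheorem}\label{thm:main}
For every $n\geq16$ there is a smooth Fano variety $X$ of dimension $n$,
with line bundles $M$ and $H$ forming a basis of $N^1(X)_\RR$, such that
the following hold.
\begin{enumerate}
\item The nef cone of $X$ is spanned by $H$ and $M$.
\item The base locus of $|M-2H|$ has codimension at least three.
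\item $\vol(\xi)=\xi^n$ for every $\xi$ in the cone spanned by $H$ and
$M-2H$.
\end{enumerate}
In particular, $M-H$ lies in the interior of the movable cone, is not nef,
and violates the volume criterion.
\end{maintheorem}

A double cover turns this class into a canonical class.

\begin{maincorollary}\label{cor:canonical}
For every $n\geq16$ there is a smooth projective $n$-fold $Y$ of general
type such that $K_Y$ is not nef, but $\vol(\eta)=\eta^n$ for all $\eta$ in a
neighbourhood of $K_Y$ in $N^1(Y)_\RR$.
\end{maincorollary}

These results should be compared with a criterion that is valid on every
projective variety. De Fernex, K\"uronya, and Lazarsfeld \cite{dFKL} show
that a class is ample if and only if all the higher asymptotic
cohomological functions vanish near it. By Riemann--Roch, the difference
between volume and self-intersection records only an alternating sum of
the dimensions of higher cohomology groups. Theorem~\ref{thm:main} shows
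that this sum can be asymptotically negligible on an open set of non-nef
classes, even when $X$ is smooth and $-K_X$ is ample.

The closest earlier work is Totaro's \cite{Totaro}. He constructs families
of $\QQ$-factorial terminal Fano varieties in which the special fibre has
a smaller nef cone than the general fibre. Volumes and intersection
numbers are constant in these families, so the criterion fails on the
singular special fibre. It also fails on some hyperk\"ahler manifolds
\cite[\S5]{dFH}. Totaro's method is not available for Fano manifolds,
because Wi\'sniewski \cite{Wis91,Wis09} proved that their nef cones are
locally constant in smooth families. Indeed, the volume criterion for Fano
manifolds, combined with invariance of volumes, would have given another
proof of that theorem. To our knowledge, the smooth Fano case and the
case of the canonical class of a smooth variety had remained open.

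Our construction uses no degeneration. The variety $X$ is cut out by three
equations in a $\Gr(2,5)$-bundle over $\PP^k$, where $k=n-3$. The bundle
$M$ defines a small contraction, whose exceptional locus is the disjoint
union of a $\PP^k$ and a $\PP^{k-1}$. Their conormal bundles split with
degrees $(3,4,6)$ and $(2,3,3,4)$. Since the dimensions have opposite
parity, the two loci contribute to the volume with opposite signs. The
contributions have the same size because
\[
 3\cdot4\cdot6=2\cdot3\cdot3\cdot4 .
\]
The proof itself is an exact count of sections. It uses the Pfaffian
resolution of Buchsbaum and Eisenbud \cite{BE}, with weights on the
Pl\"ucker coordinates as in the work of Corti and Reid \cite{CR}. We do not
determine the least dimension in which a counterexample exists.

Section~\ref{sec:general} contains two general lemmas on complete
intersections. Section~\ref{sec:construction} builds $X$ and proves
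Theorem~\ref{thm:main} and Corollary~\ref{cor:canonical}.
Section~\ref{sec:further} expresses the count in terms of the two
exceptional loci. It shows that the difference between $h^0$ and $\chi$ has
order exactly $m^{n-2}$ on the non-nef rays in question.

\section{Two lemmas on complete intersections}\label{sec:general}

The first lemma is a form of Sommese's Lefschetz theorem \cite{Sommese}.
We include the short proof.

\begin{lemma}[Lefschetz theorem with large fibres]\label{lem:lefschetz}
Let $Z$ be a connected projective manifold of dimension $N$. Let $D$ be
the support of a member of a base-point-free linear system, and suppose
that the associated morphism has fibres of dimension at most $k$. Then
\[
 H^j(Z,\QQ)\longrightarrow H^j(D,\QQ)
\]
is injective for $j<N-k$ and bijective for $j<N-k-1$.
\end{lemma}

\begin{proof}
The complement $U=Z\setminus D$ has a proper morphism $\varphi$ to an
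affine space, with fibres of dimension at most $k$. The constructible sheaf
$R^j\varphi_*\QQ$ vanishes for $j>2k$. It is supported on the closed set
over which the fibres have dimension at least $j/2$, and this set has
dimension at most $N-j/2$. Artin's vanishing theorem states that a
constructible sheaf on an affine variety of dimension $d$ has no cohomology
in degrees above $d$ \cite[\S3.1]{Laz}. Hence $H^i(R^j\varphi_*\QQ)\ne0$
forces $i+j\leq N+j/2\leq N+k$. The Leray spectral sequence gives
$H^r(U,\QQ)=0$ for $r>N+k$. By Poincar\'e duality,
$H^j(Z,D;\QQ)=H^j_c(U,\QQ)$ vanishes for $j<N-k$.
\end{proof}

For the second lemma, let $\pi\colon G\to\PP^k$ be a smooth projective
morphism with $k\geq4$, and put $H=\pi^*\OO(1)$. Let $M$ be a line bundle on
$G$ such that, for all $a\geq0$,
\begin{equation}\label{eq:split}
 R^r\pi_*(aM)=0\quad(r>0),\qquad
 \pi_*(aM)\simeq\bigoplus_{j\in\mathbf Z}\OO(j)^{\oplus h_a(j)}.
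\end{equation}
Let $P(z)=(z+1)\cdots(z+k)/k!$ be the Hilbert polynomial of $\PP^k$.

\begin{lemma}[Counting sections]\label{lem:koszul}
Let $X\subset G$ be a complete intersection of three divisors in the classes
$M+e_iH$, $i=1,2,3$. Define integers $\gamma_a(j)$ by
\[
 \sum_{a,j}\gamma_a(j)u^at^j
 =\prod_{i=1}^3(1-ut^{-e_i})\cdot\sum_{a,j}h_a(j)u^at^j .
\]
Then, for all integers $a\geq3$ and $b$,
\[
 \chi(X,aM-bH)-h^0(X,aM-bH)=\sum_{j<b}\gamma_a(j)P(j-b).
\]
\end{lemma}

\begin{proof}
The Koszul complex resolves $\OO_X(aM-bH)$ by the bundles
\[
 \mathcal K_i=\bigoplus_{I\subset\{1,2,3\},\ |I|=i}
 \OO_G\Bigl((a-i)M-\bigl(b+\textstyle\sum_{\nu\in I}e_\nu\bigr)H\Bigr),
 \qquad 0\leq i\leq3 .
\]
By~\eqref{eq:split}, these have cohomology only in degrees $0$ and $k$.
Consider the spectral sequence
\[
 E_1^{-i,r}=H^r(G,\mathcal K_i)\Longrightarrow H^{r-i}(X,aM-bH).
\]
No differential joins its two rows, and the row $r=k$ lies in total degrees
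at least $k-3>0$. The row $r=0$ is therefore a resolution of
$H^0(X,aM-bH)$. Since $h^0(\PP^k,\OO(z))$ equals $P(z)$ for $z\geq0$ and
vanishes for $z<0$, we get
\[
 h^0(X,aM-bH)=\sum_i(-1)^ih^0(G,\mathcal K_i)
 =\sum_{j\geq b}\gamma_a(j)P(j-b).
\]
Additivity of the Euler characteristic gives
$\chi(X,aM-bH)=\sum_j\gamma_a(j)P(j-b)$, where the sum is over all $j$.
Subtracting proves the lemma.
\end{proof}

\section{The Grassmannian construction and proof of Theorem A}
\label{sec:construction}

\subsection{The manifold and its nef cone}

Fix $n\geq16$ and put $k=n-3\geq13$. Let
\[
 (w_1,\dots,w_5)=(7,0,4,3,1),\qquad
 V=\bigoplus_{i=1}^5\OO_{\PP^k}(w_i).
\]
Let $\pi\colon G=\Gr(2,V)\to\PP^k$ be the bundle of two-dimensional
subspaces of $V$, with tautological subbundle $S$. Set
\[
 H=\pi^*\OO(1),\qquad M=\det S^*+7H .
\]
The components of $\det S\to\bigwedge^2\pi^*V$ are the Pl\"ucker coordinates
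\[
 p_{rs}\in H^0(G,M+d_{rs}H),\qquad d_{rs}=w_r+w_s-7\qquad(r<s).
\]
Their weights $d_{rs}$ are as follows.
\begin{equation}\label{eq:weights}
\begin{array}{c|ccc|cc|ccccc}
 rs&13&14&15&12&34&35&23&45&24&25\\ \hline
 d_{rs}&4&3&1&0&0&-2&-3&-3&-4&-6
\end{array}
\end{equation}
The relative tangent bundle is $S^*\otimes(\pi^*V/S)$, and $\deg V=15$. Hence
\begin{equation}\label{eq:KG}
 -K_G=(k+1)H+5\det S^*+30H=5M+(k-4)H .
\end{equation}

For an integer $e$, let $W_e\subset H^0(G,M+eH)$ be the span of the products
$fp_{rs}$, where $d_{rs}\leq e$ and $f$ is a form of degree $e-d_{rs}$ on
$\PP^k$. On each fibre of $\pi$, it restricts to the span of the coordinates
of weight at most $e$. Choose general elements of $W_4$, $W_3$, and $W_1$,
in this order. Up to scalars, their vanishing reads
\begin{equation}\label{eq:equations}
 p_{13}=\sum_{d_{rs}<4}f_{rs}p_{rs},\qquad
 p_{14}=\sum_{d_{rs}<3}g_{rs}p_{rs},\qquad
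 p_{15}=\sum_{d_{rs}<1}l_{rs}p_{rs},
\end{equation}
for suitable forms $f_{rs},g_{rs},l_{rs}$ on $\PP^k$. By generality, the
linear form $l_{34}$ is nonzero. Let $G_i\subset G$ be defined by the first
$i$ equations. Thus $G_0=G$, and we put $X=G_3$. We keep the names $M$, $H$,
and $\pi$ for the restrictions to these subvarieties.

\begin{lemma}\label{lem:fano}
The variety $X$ is a smooth Fano $n$-fold, and $M,H$ form a basis of
$N^1(X)_\RR$. The system $W_0\subset H^0(G,M)$ has no base points on $X$, and
the morphism it defines on $X$ has fibres of dimension at most $k$.
\end{lemma}

\begin{proof}
Each equation in~\eqref{eq:equations} expresses the remaining coordinate of
highest weight through those of lower weight. The systems $W_4,W_3,W_1,W_0$
are therefore base-point-free on $G_0,G_1,G_2,G_3$, respectively, and each
of them embeds every fibre of $\pi$ on that variety. It follows that $\pi$
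is injective on each fibre of the four associated morphisms. These fibres
thus have dimension at most $k$.

Bertini's theorem shows successively that $G_i$ is smooth of dimension
$k+6-i$. Lemma~\ref{lem:lefschetz}, applied with $N=k+6$, $k+5$, and $k+4$,
shows that restriction from $G_i$ to $G_{i+1}$ is bijective on $H^0$ and
$H^2$. So $X$ is connected, and $M,H$ form a basis of $H^2(X,\QQ)$.

Both $M$ and $H$ are globally generated on $X$, and no curve has degree zero
for both. Hence every combination of $M$ and $H$ with positive coefficients
is ample. By~\eqref{eq:KG} and adjunction,
\begin{equation}\label{eq:KX}
 -K_X=2M+(k-12)H,
\end{equation}
which is ample because $k\geq13$.
\end{proof}

\begin{lemma}\label{lem:loci}
The common zero set on $X$ of the five coordinates of negative weight is a
disjoint union $A\sqcup B$. The projection $\pi$ maps $A$ isomorphically onto
$\PP^k$, and $B$ isomorphically onto the hyperplane $l_{34}=0$. The bundle
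$M$ is trivial on $A$ and on $B$.
\end{lemma}

\begin{proof}
When $p_{23}=p_{24}=p_{25}=p_{35}=p_{45}=0$, the five Pl\"ucker relations
reduce to
\[
 p_{12}p_{34}=0,\qquad p_{15}p_{34}=0 .
\]
Since $W_0$ has no base points on $X$, exactly one of $p_{12}$ and $p_{34}$
is nonzero at each point of the zero set. Let $A$ be the part where
$p_{12}\ne0$, and $B$ the part where $p_{34}\ne0$.

On $A$, equations~\eqref{eq:equations} determine $p_{15},p_{14},p_{13}$ as
polynomial multiples of $p_{12}$, and impose nothing further. So $A$ is a
section of $\pi$. On $B$ we have $p_{12}=p_{15}=0$. The third equation becomes
$l_{34}=0$, and the other two determine $p_{14}$ and $p_{13}$ as polynomial
multiples of $p_{34}$. So $B$ is a section over that hyperplane. Finally,
$p_{12}$ trivializes $M|_A$, and $p_{34}$ trivializes $M|_B$.
\end{proof}

A line $\ell\subset A$ satisfies
\begin{equation}\label{eq:line}
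 M\cdot\ell=0,\qquad H\cdot\ell=1 .
\end{equation}
Thus $M$ is nef and not ample. The same holds for $H$, since
$\dim X>k$. Consequently $M$ and $H$ span the nef cone.

\subsection{Sections beyond the nef cone}

Define nonnegative integers $\varepsilon_b$ by
\begin{equation}\label{eq:error}
 \sum_{b\geq0}\varepsilon_bt^b
 =\frac{t^k}{(1-t)^{k-1}(1-t^3)(1-t^4)(1-t^6)} .
\end{equation}
This series is dominated coefficientwise by $t^k/(1-t)^{k+2}$. Therefore
\begin{equation}\label{eq:growth}
 \varepsilon_b=O(b^{k+1})=O(b^{n-2}).
\end{equation}

\begin{proposition}\label{prop:count}
For all integers $a\geq3$ and $0\leq b\leq2a-3$,
\[
 h^0(X,aM-bH)=\chi(X,aM-bH)+(-1)^k\varepsilon_b .
\]
\end{proposition}

\begin{proof}
Let $R$ be the homogeneous coordinate ring of $\Gr(2,5)$ in its Pl\"ucker
embedding. For $a\geq0$, the bundle $\OO(a)$ on $\Gr(2,5)$ has no higher
cohomology, and its space of sections is $R_a$. The bundle $G$ has diagonal
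transition functions. Hence $\pi_*(aM)$ splits according to the torus
weights of $R_a$, with $p_{rs}$ corresponding to a summand $\OO(-d_{rs})$ of
$\pi_*M$. Thus~\eqref{eq:split} holds, and $\sum h_a(j)u^at^j$ is the bigraded
Hilbert series of $R$ when $p_{rs}$ is given degree $ut^{-d_{rs}}$.

The ideal of $\Gr(2,5)$ is generated by the five $4\times4$ Pfaffians of the
skew matrix $(p_{rs})$, and $R$ has a free resolution with ranks $1,5,5,1$
\cite{BE}. The outer maps are given by the Pfaffians and the middle map by
the matrix. The Pfaffian omitting the index $i$ has degree $u^2t^{w_i-1}$.
The syzygy given by the $i$th row then has degree $u^3t^{6-w_i}$, and the
generator of the last module has degree $u^5t^5$. So the Hilbert series is
$N(u,t)/\prod_{r<s}(1-ut^{-d_{rs}})$, where
\begin{align*}
 N(u,t)&=1-u^2(t^{-1}+1+t^2+t^3+t^6)
          +u^3(t^{-1}+t^2+t^3+t^5+t^6)-u^5t^5\\
 &=(1-u)\bigl[(1+u)(1+u^3t^5)-u^2(t^{-1}+t^2+t^3+t^6)\bigr].
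\end{align*}

We apply Lemma~\ref{lem:koszul} with $(e_1,e_2,e_3)=(4,3,1)$. The three
Koszul factors cancel the denominators belonging to $p_{13},p_{14},p_{15}$.
Using~\eqref{eq:weights}, we obtain
\begin{equation}\label{eq:gamma}
 \sum_{a,j}\gamma_a(j)u^at^j=\frac{\Phi(u,t)}{1-u},\qquad
 \Phi(u,t)=\frac{(1+u)(1+u^3t^5)-u^2(t^{-1}+t^2+t^3+t^6)}
 {(1-ut^2)(1-ut^3)^2(1-ut^4)(1-ut^6)} .
\end{equation}
Every monomial $u^it^j$ in the numerator of $\Phi$ satisfies $j\geq2i-5$.
Every monomial in the expansion of the reciprocal of its denominator
satisfies $j\geq2i$. Hence all monomials of $\Phi$ satisfy $j\geq2i-5$, and
$\Phi(1,t)=\sum_jc_jt^j$ is a well-defined Laurent series.

By~\eqref{eq:gamma}, $\gamma_a(j)$ is the sum of the coefficients of $u^it^j$
in $\Phi$ over $i\leq a$. The monomials with $i\geq a+1$ have $j\geq2a-3$.
It follows that
\begin{equation}\label{eq:stable}
 \gamma_a(j)=c_j\qquad\text{for }j<2a-3 .
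\end{equation}
At $u=1$, the numerator of $\Phi$ factors:
\[
 2+2t^5-t^{-1}-t^2-t^3-t^6=-t^{-1}(1-t)^2(1-t^2)(1-t^3).
\]
Therefore
\begin{equation}\label{eq:c}
 \sum_jc_jt^j=-\frac{(1-t)^2}{t(1-t^3)(1-t^4)(1-t^6)} .
\end{equation}

Now let $b\leq2a-3$. Lemma~\ref{lem:koszul} and~\eqref{eq:stable} give
\[
 h^0(X,aM-bH)-\chi(X,aM-bH)=-\sum_{j<b}c_jP(j-b).
\]
For $r\geq1$ we have $P(-r)=(-1)^k\binom{r-1}{k}$, so
\[
 \sum_{r\geq1}P(-r)t^r=(-1)^k\frac{t^{k+1}}{(1-t)^{k+1}} .
\]
The difference $h^0-\chi$ is thus the coefficient of $t^b$ in the product of
this series with the negative of~\eqref{eq:c}. That product is $(-1)^k$ times
the series~\eqref{eq:error}.
\end{proof}

\subsection{Volumes and conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:fano} shows that $X$ is a Fano manifold with the stated basis
of $N^1(X)_\RR$. Assertion~(1) was proved after~\eqref{eq:line}. The system
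$W_{-2}$ consists of sections of $M-2H$, and by Lemma~\ref{lem:loci} its base
locus on $X$ is $A\sqcup B$. These subvarieties have codimensions three and
four, which gives~(2).

On the nef cone, (3) is the asymptotic Riemann--Roch theorem. Let
$L=aM-bH$ with integers $0<b<2a$. For $m\geq3$ we have $ma\geq3$ and
$mb\leq2ma-3$. Proposition~\ref{prop:count} and~\eqref{eq:growth} give
\[
 h^0(X,mL)=\chi(X,mL)+O(m^{n-2})=\frac{L^n}{n!}\,m^n+O(m^{n-1}).
\]
So $\vol(L)=L^n$. Homogeneity and continuity of the volume complete the proof
of~(3).

The class $M-H$ is the sum of $H$ and $M-2H$. It is therefore interior to the
cone they span, which by~(2) lies in the movable cone. In particular it is
big. It has degree $-1$ on the line $\ell$ of~\eqref{eq:line}, so it is not
nef.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:canonical}]
Put $r=k-10$. Let $f\colon Y\to X$ be the double cover branched along a
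general member of the base-point-free system $|2rM|$. Then $Y$ is a connected
projective manifold, and~\eqref{eq:KX} gives
\[
 K_Y=f^*(K_X+rM)=(k-12)f^*(M-H).
\]
This class is big and not nef.

The ramification divisor $D\subset Y$ is the support of a member of
$f^*|2rM|$. By Lemma~\ref{lem:fano}, the morphism defined by this system has
fibres of dimension at most $k$. Since $n-k=3$, Lemma~\ref{lem:lefschetz}
shows that $H^2(Y,\QQ)$ injects into $H^2(D,\QQ)$. The covering involution
fixes $D$ pointwise, so it acts trivially on $H^2(Y,\QQ)$. Hence
$N^1(Y)_\RR=f^*N^1(X)_\RR$.

Finally, $f_*\OO_Y=\OO_X\oplus\OO_X(-rM)$, and twisting by a fixed line
bundle does not change the leading growth of sections. So $f^*$ doubles
volumes, just as it doubles top self-intersection numbers. The corollary
now follows from Theorem~\ref{thm:main}(3).
\end{proof}

\section{The first nonzero correction term}\label{sec:further}

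We finish by splitting $\varepsilon_b$ into contributions from $A$ and $B$.
Write $N_A$ and $N_B$ for their normal bundles in $X$, and put
\[
 \alpha_b=\sum_{i\geq0}h^{k}\bigl(A,\Sym^iN_A^*\otimes\OO(-b)\bigr),\qquad
 \beta_b=\sum_{i\geq0}h^{k-1}\bigl(B,\Sym^iN_B^*\otimes\OO(-b)\bigr).
\]

\begin{proposition}\label{prop:correction}
The conormal bundles are
\[
 N_A^*\simeq\OO(3)\oplus\OO(4)\oplus\OO(6),\qquad
 N_B^*\simeq\OO(2)\oplus\OO(3)^{\oplus2}\oplus\OO(4).
\]
Moreover $\varepsilon_b=\beta_b-\alpha_b$, and as $b\to\infty$,
\[
 \alpha_b\sim\beta_b\sim\frac{b^n}{72\,n!},\qquad
 \varepsilon_b\sim\frac{b^{n-2}}{72\,(n-2)!}.
\]
\end{proposition}

\begin{proof}
On the chart $p_{12}\ne0$, the Pl\"ucker relations place $p_{34},p_{35},p_{45}$
in the ideal of $p_{23},p_{24},p_{25}$. The computation in
Lemma~\ref{lem:loci} then shows that these three sections cut out $A$ as a
subscheme of $X$ on this chart. On the chart $p_{34}\ne0$, the relations
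place $p_{12},p_{15},p_{25}$ in the ideal of $p_{23},p_{24},p_{35},p_{45}$,
and these four sections cut out $B$ in the same way. In both cases the number
of sections equals the codimension. As $M$ is trivial on $A$ and $B$, the
normal bundles can be read off from~\eqref{eq:weights}.

Using the top cohomology of line bundles on projective space, we find
\begin{align*}
 \sum_b\alpha_bt^b&=\frac{t^{k+1}}{(1-t)^{k+1}(1-t^3)(1-t^4)(1-t^6)},\\
 \sum_b\beta_bt^b&=\frac{t^{k}}{(1-t)^{k}(1-t^2)(1-t^3)^2(1-t^4)} .
\end{align*}
The identity
\[
 \frac{1-t}{(1-t^2)(1-t^3)}-\frac{t}{1-t^6}=\frac{(1-t)^2}{1-t^6}
\]
shows that the second series minus the first is~\eqref{eq:error}. At $t=1$,
each of the two series has leading term $\frac1{72}(1-t)^{-(n+1)}$, whereas
\eqref{eq:error} has leading term $\frac1{72}(1-t)^{-(n-1)}$. All other poles
are roots of unity, and have order at most two. The asymptotic formulas
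follow.
\end{proof}

Thus, for $L=aM-bH$ with integers $0<b<2a$,
\[
 h^0(X,mL)-\chi(X,mL)\sim(-1)^{k}\frac{(mb)^{n-2}}{72\,(n-2)!}
 \qquad(m\to\infty).
\]
The Hilbert function of $L$ does register that $L$ lies outside the nef cone.
It does so only in order $m^{n-2}$, two orders below the term that defines
the volume.

\end{document}
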